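\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\age}{{\rm age}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tb}{\widetilde{b}}

\title{Which dual pairs of non-abelian Landau--Ginzburg orbifolds are mirror symmetric?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the orbifold E-functions of a given Berglund--H\"ubsch--Henningson--Takahashi dual pair are mirror symmetric. The group is assumed to contain the exponential grading operator. For polynomials of Calabi--Yau or general type (the sum of the weights is at most $1$) we give a complete answer. The symmetry holds if and only if it holds on every level. Apart from an explicit list of pairs in two and four variables, this happens precisely when any two commuting permutations in the group generate a subgroup whose number of orbits has the parity of the number of variables. Without the bound on the weights we give a sharp obstruction, and we show that deciding the symmetry is coNP-hard.
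\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $f$ be an invertible polynomial in $n$ variables and $G$ a group of its diagonal symmetries. Transposing the exponent matrix and passing to the annihilator of $G$, one obtains a mirror partner $(\tf,\tG)$ of $(f,G)$ \cite{BH1,BH2}. Following a suggestion of A.~Takahashi, one can adjoin to $G$ and $\tG$ the same group $S$ of permutations of the variables. The resulting BHHT-dual pairs sometimes have mirror symmetric Hodge numbers and sometimes do not. W.~Ebeling and S.~M.~Gusein-Zade introduced a parity condition (PC) on $S$ and found numerical evidence that it separates the two cases \cite{EG-IMRN}. In \cite{EG} they conjectured that PC implies the symmetry of the orbifold Euler characteristics, zeta functions and E-functions on each level, that is, over each conjugacy class of $S$. They proved this for certain levels.

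Our aim is to find the exact range of validity of the symmetry, for each pair $(f,G\rtimes S)$ individually. We call two commuting permutations an \emph{odd pair} if the number of orbits of the group they generate is not congruent to $n$ modulo $2$. A Fourier transform expresses the failure of the symmetry as a sum over the odd pairs in $S$; in particular, the conjectures of \cite{EG} hold. The question is then whether a non-empty sum of this kind can vanish. Its terms have both signs and depend on $G$, and cancellation does occur.

Assume that $G$ contains the exponential grading operator, and let $Q$ be the sum of the weights of $f$. We show that the answer follows the division of the hypersurfaces $\{f=0\}$ into general type, Calabi--Yau and Fano ones. For $Q<1$, every odd pair destroys the symmetry, whatever $G$ is. For $Q=1$ the same is true with explicitly listed exceptions, which come from a pair of points and from two quartic K3 surfaces. For $Q>1$ the symmetry can encode the non-existence of a $4$-colouring of a graph. Thus there is no criterion verifiable in polynomial time unless ${\rm P}={\rm NP}$.

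The paper is arranged as follows. Sections~\ref{sec:E} and~\ref{sec:duality} recall the invariants, the duality and the earlier results. In Section~\ref{sec:criteria} we state the three main theorems. The sum over odd pairs is derived in Section~\ref{sec:pairs}. In Section~\ref{sec:lowest} we show that, under a bound on the weights, its term of lowest order is positive. Section~\ref{sec:CY} completes the classification for $Q\le 1$, and Section~\ref{sec:graphs} contains the construction with graphs. The examples in Section~\ref{sec:examples} show that the hypotheses of the classification cannot be dropped.

\section{Orbifold E-function}\label{sec:E}

Let $f(x_1,\dots,x_n)$ be quasihomogeneous of degree $1$, with weights $0<q_i<1$ and an isolated critical point at the origin. Let $\widehat G$ be a finite group of linear transformations preserving $f$ and the grading. For $g\in\widehat G$, let $n_g$ be the dimension of the fixed space of $g$ and $f^g$ the restriction of $f$ to it. The restriction of $f$ to the fixed space of any subgroup again has an isolated critical point. Hence $\Omega_{f^g}=\Omega^{n_g}/df^g\wedge\Omega^{n_g-1}$ is finite dimensional. It is graded by $\deg x_i=\deg dx_i=q_i$; for $n_g=0$ it is $\CC$ in degree $0$.

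Put $\ee[\theta]=\exp(2\pi i\theta)$ and $\TT=\RR/\ZZ$. Define $\psi$ on $\TT$ by $\psi(0)=0$ and $\psi(\theta)=\theta-\frac12$ for $0<\theta<1$. If $g$ has the eigenvalues $\ee[\theta_j]$, $0\le\theta_j<1$, then $\age(g)=\sum\theta_j$, and we set
$$
\beta(g)=\sum_j\psi(\theta_j)=\age(g)-\frac{n-n_g}{2}.
$$
By \cite{Steenbrink}, the forms of degree $d$ in $\Omega_{f^g}$ correspond equivariantly to the part of bidegree $(n_g-d,d)$ in the vanishing cohomology of $f^g$. So, in the variables $u=t\overline t$ and $v=\overline t/t$, the orbifold E-function of \cite{EG} is
\begin{equation}\label{eqn:E}
E(f,\widehat G)(u,v)=\sum_{[g]}(-1)^{n_g}u^{\beta(g)}\sum_d \dim(\Omega_{f^g,d})^{C_{\widehat G}(g)}\,v^{d-n_g/2},
\end{equation}
where $[g]$ runs over the conjugacy classes and $C_{\widehat G}(g)$ is the centralizer. The mirror substitution $t\mapsto t^{-1}$ exchanges $u$ and $v$.

Averaging traces, we get $E(f,\widehat G)=|\widehat G|^{-1}\sum_{gh=hg}z_f(g,h)$ with
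\begin{equation}\label{eqn:z}
\begin{split}
z_f(g,h)&=(-1)^{n_g}u^{\beta(g)}\sum_d {\rm tr}(h^*|\Omega_{f^g,d})\,v^{d-n_g/2}\\
&=u^{\beta(g)}v^{-n_g/2}\,\frac{\det(v-X)}{\det(1-X)}.
\end{split}
\end{equation}
Here $X$ is the operator $h^*v^{\deg}$ on the linear functions on the fixed space of $g$. The second equality comes from the Koszul resolution $(\Omega^\bullet,df^g\wedge)$.

The reduced orbifold zeta function is recovered from $E|_{t=1}$ by a rule which turns sums into products \cite[Section~1]{EG}. Its degree is the reduced orbifold Euler characteristic of the Milnor fibre, which equals $-E(1,1)$. Both statements apply to each summand of (\ref{eqn:E}).

\section{Duality}\label{sec:duality}

By \cite{KS}, an invertible polynomial can be written as
$$
f=\sum_{i=1}^n x_i^{p_i}x_{\pi(i)},\qquad p_i\ge1,
$$
where $\pi$ is an injective, partially defined self-map of $I_0=\{1,\dots,n\}$, and $x_{\pi(i)}=1$ if $\pi(i)$ is undefined. The components of $\pi$ give the \emph{blocks} of $f$, which are chains and loops. A Fermat monomial may be regarded as a block of length one of either kind.

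Let $M$ be the exponent matrix, $\det M\neq0$, and let $\tf$ be the polynomial with the matrix $M^T$. We assume that $f$ and $\tf$ have isolated critical points at the origin, and that their weights $q=M^{-1}{\bf 1}$ and $\tq=(M^T)^{-1}{\bf 1}$ lie between $0$ and $1$. We put
$$
Q=\sum_i q_i={\bf 1}^TM^{-1}{\bf 1}=\sum_i\tq_i .
$$

Diagonal matrices are written additively: $\lambda\in\TT^n$ stands for ${\rm diag}(\ee[\lambda_i])$, and $\det\lambda=\ee[\sum\lambda_i]$. The groups $G_f$ and $G_{\tf}$ of diagonal symmetries are the kernels of $M$ and $M^T$ on $\TT^n$. The form $\langle\lambda,\mu\rangle=\mu^TM\lambda$, evaluated on real representatives, gives a perfect pairing $G_f\times G_{\tf}\to\TT$. The dual $\tG$ of a subgroup $G\subset G_f$ is its annihilator. The \emph{exponential grading operator} $J\in G_f$ is the class of $q$. One has $J\in G$ if and only if $\tG\subset\SL(n,\CC)$.

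Let $S\subset S_n$ preserve $f$ and $G$. As in \cite{EG-IMRN,EG}, we exclude flips of loops all of whose exponents are $1$. Thus $S$ commutes with $\pi$ and preserves the $p_i$, and so it commutes with $M$ and $M^T$. The \emph{BHHT-dual} of $(f,G\rtimes S)$ is $(\tf,\tG\rtimes S)$. We write the elements of $G\rtimes S$ as $\lambda\sigma$. Note that $n_\sigma$ is the number of cycles of $\sigma$, fixed points included. The condition PC requires that, for every subgroup of $S$, the number of orbits on $I_0$ be congruent to $n$ modulo~$2$.

For trivial $S$, the symmetry of the E-functions was established in \cite{Krawitz,EGT}. For cyclic $S$ with PC, the symmetry of the Euler characteristics was proved in \cite{EG-SIGMA}. Theorems 1, 2 and 4 of \cite{EG} treat, respectively, the Euler characteristic on levels with a cyclic centralizer, the zeta function on levels of elements generating their centralizer, and the E-function on level $1$ under additional assumptions. A.~Clawson, D.~Johnson, D.~Morais, N.~Priddis and C.~B.~White constructed a bigraded mirror map under two technical conditions, which hold if $S$ has odd prime order \cite{CJMPW}.

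A.~Basalaev and A.~Ionov \cite{BI} considered the Fermat polynomial of prime degree $n$ with $G=\langle J\rangle$. They noticed the role of the parity of commuting pairs and observed that PC is not always needed. The results in the negative direction known to us concern particular pairs or families, see \cite{EG-IMRN}, \cite[Example~6.4]{PWW} and \cite{BI,CJMPW}.

\section{Criteria for the symmetry}\label{sec:criteria}

For $\sigma\in S$, let $E^{[\sigma]}(f,G\rtimes S)$ be the part of (\ref{eqn:E}) coming from the conjugacy classes which lie over the \emph{level} $[\sigma]$, the class of $\sigma$ in $S$. We define the \emph{defects}
$$
D^{[\sigma]}=E^{[\sigma]}(f,G\rtimes S)(u,v)-(-1)^nE^{[\sigma]}(\tf,\tG\rtimes S)(v,u),
\qquad D=\sum_{[\sigma]}D^{[\sigma]}.
$$
The E-functions are mirror symmetric if $D=0$, and they are mirror symmetric on the level $[\sigma]$ if $D^{[\sigma]}=0$. In either case this implies the corresponding symmetry of the reduced zeta functions. That in turn implies the symmetry of the reduced Euler characteristics, which is the vanishing of the defect at $(1,1)$.

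\begin{definition}
For commuting $\sigma,\tau\in S$, let $n_{\sigma,\tau}$ be the number of orbits of $\langle\sigma,\tau\rangle$ on $I_0$. The pair $(\sigma,\tau)$ is \emph{odd} if $n-n_{\sigma,\tau}$ is odd.
\end{definition}

For instance, $(1,\tau)$ is odd if and only if $\tau\notin A_n$. Any two distinct involutions in $V_4=\langle(12)(34),(13)(24)\rangle$ form an odd pair.

\begin{theorem}\label{theo:main}
Let $J\in G$ and $Q\le1$.

{\rm a)} One has $D=0$ if and only if $D^{[\sigma]}=0$ for all $\sigma\in S$. This holds if and only if either $S$ contains no odd pair or, up to renumbering the variables, one of the following cases occurs:
\begin{enumerate}
\item[\rm 1)] $f=x_1^2+x_2^2$, $G=\langle J\rangle$, $S=S_2$;
\item[\rm 2)] $f=x_1^4+x_2^4+x_3^4+x_4^4$ or $f=x_1^3x_2+x_2^3x_1+x_3^3x_4+x_4^3x_3$, with $G\subset\SL(4,\CC)$ and $V_4\subset S\subset A_4$;
\item[\rm 3)] $f=x_1^4+x_2^4+x_3^4+x_4^4$, $G$ is generated by $J$ and all sign changes, and $V_4\subset S\subset A_4$.
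\end{enumerate}

{\rm b)} If $\sigma$ belongs to no odd pair, then $D^{[\sigma]}=0$. If it belongs to one, then $D^{[\sigma]}=0$ if and only if $Q=1$, $n$ is even, $n_\sigma\le2$, and
\begin{equation}\label{eqn:det}
\begin{gathered}
\det\lambda=\det\lambda'=1\\
\text{for all commuting }\lambda\sigma,\lambda'\tau\in G\rtimes S\text{ such that }(\sigma,\tau)\text{ is odd}.
\end{gathered}
\end{equation}
\end{theorem}

The main step is the following obstruction, in which $Q$ is arbitrary.

\begin{theorem}\label{theo:lowest}
Let $J\in G$, let $\sigma$ belong to an odd pair, and put $r=n-n_\sigma$. Assume that
\begin{equation}\label{eqn:small}
\sum_{i\in Y}\tq_i<1\quad\text{for all }Y\subset I_0\text{ with }|Y|\le r+2.
\end{equation}
Then $D^{[\sigma]}\neq0$ and $D\neq0$. In both of them, the part of lowest order in $u$ is a positive constant times a power of $u$.
\end{theorem}

For the Fermat polynomial of degree $d$ in sufficiently many variables, (\ref{eqn:small}) says that $r\le d-3$. The last theorem shows what prevents an extension of Theorem~\ref{theo:main} to all values of $Q$.

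\begin{theorem}\label{theo:graphs}
To a connected simple graph $\Gamma$ with at least one edge one can assign, in polynomial time, a sum $f$ of Fermat monomials, a group $S\cong\ZZ_4^2$ of even permutations, and generators of an $S$-invariant group $G\subset G_f\cap\SL(n,\CC)$ containing $J$, with the following properties:
\begin{enumerate}
\item[\rm 1)] $f$ and $S$ depend only on the number of edges of $\Gamma$;
\item[\rm 2)] if $\Gamma$ has no proper $4$-colouring, then $D^{[\sigma]}=0$ for all $\sigma\in S$;
\item[\rm 3)] if $\Gamma$ has a proper $4$-colouring, then $D(1,1)>0$.
\end{enumerate}
Consequently, for each of the three invariants it is coNP-hard to decide whether a BHHT-dual pair is mirror symmetric, or mirror symmetric on all levels.
\end{theorem}

\begin{remark}
If one assumes $G\subset\SL(n,\CC)$ instead of $J\in G$, then Theorems~\ref{theo:main} and~\ref{theo:lowest} apply to the dual pair.
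\end{remark}

\section{Commuting pairs of permutations}\label{sec:pairs}

In this section $G$ and $Q$ are arbitrary. We begin with a form of the abelian mirror map of \cite{Kreuzer,Krawitz,EGT}. The idea of expressing the duality as a finite Fourier transform goes back to the work on elliptic genera \cite{BH2}. We include a proof for completeness.

\begin{lemma}\label{lem:abelian}
For $a,b\in G_f$ one has
$$
z_f(a,b)(u,v)=\frac{(-1)^n}{|G_f|}\sum_{\ta,\tb\in G_{\tf}}
\ee[\langle b,\ta\rangle-\langle a,\tb\rangle]\;z_{\tf}(\ta,\tb)(v,u).
$$
\end{lemma}

\begin{proof}
By the orthogonality of characters, it suffices to find numbers $c_f(a,\mu)$ such that $c_f(a,\mu)=(-1)^nc_{\tf}(\mu,a)$ and
$$
z_f(a,b)=\sum_{\mu\in G_{\tf}}c_f(a,\mu)\,\ee[\langle b,\mu\rangle]\,u^{\beta(a)}v^{\beta(\mu)}.
$$
These conditions are multiplicative over blocks, so let $f$ be one block with $\pi(i)=i+1$. Put $X_i=\ee[b_i]v^{q_i}$. For $w\in\ZZ^n$ put $\gamma=(M^T)^{-1}w$. For a loop the indices are cyclic; for a chain we set $X_{n+1}=1$ and $\gamma_0=0$. Then
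$$
w_i=p_i\gamma_i+\gamma_{i-1},\qquad
X^w=\ee[\langle b,\gamma\rangle]\,v^{\sum\gamma_i}.
$$
Since $X_i^{p_i}X_{i+1}=v$, we also have
$$
R_i:=X_i+\dots+X_i^{p_i}=\frac{X_i}{X_{i+1}}\cdot\frac{X_{i+1}-v}{1-X_i}.
$$
Let $P_j=\prod_{i>j}(X_i-v)/(1-X_i)$. If the non-zero coordinates of $a$ are exactly the first $j$ ones, then (\ref{eqn:z}) gives $z_f(a,b)=(-1)^{n-j}u^{\beta(a)}v^{-(n-j)/2}P_j$.

\emph{Loops.} Non-zero elements of $G_f$ and $G_{\tf}$ have no zero coordinates. The product $P_0=\prod R_i$ is the sum of the $X^w$ over the box $1\le w_i\le p_i$. The non-zero $\mu\in G_{\tf}$, represented by $\gamma\in(0,1)^n$, give $\prod p_i-(-1)^n-1$ different points of this box. For odd $n$ these are all its points. For even $n$ the two remaining points come from $\gamma=(1,0,1,0,\dots)$ and $(0,1,0,1,\dots)$, and each contributes $v^{n/2}$. So, for $a,\mu\ne0$,
$$
c_f(a,0)=1,\quad c_f(0,\mu)=(-1)^n,\quad c_f(a,\mu)=0,\quad c_f(0,0)=1+(-1)^n .
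$$
These numbers have the required symmetry.

\emph{Chains.} The support of $a$ has the form $\{1,\dots,j\}$ and that of $\mu$ the form $\{j'+1,\dots,n\}$. Let $F_j$ be the sum of $\ee[\langle b,\mu\rangle]v^{\age(\mu)}$ over all $\mu$ with support $\{j+1,\dots,n\}$. Solving for $\gamma_{j+1},\gamma_{j+2},\dots$ in turn, we find for $j<n$
$$
F_j=(R_{j+1}-X_{j+1}^{p_{j+1}})R_{j+2}\cdots R_n .
$$
Thus $F_n=P_n=1$, $F_{n-1}=P_{n-1}$, and for $j\le n-2$
$$
F_j=\frac{(X_{j+1}X_{j+2}-v)(1-v)}{(1-X_{j+1})(1-X_{j+2})}\,P_{j+2}=P_j-vP_{j+2}.
$$
Hence $P_j=F_j+vF_{j+2}+v^2F_{j+4}+\cdots$. So $c_f(a,\mu)=(-1)^{n-j}$ if $j'-j$ is even and non-negative, and $c_f(a,\mu)=0$ otherwise. The polynomial $\tf$ is a chain in the reverse order. For $c_{\tf}(\mu,a)$ we therefore get the same condition and the value $(-1)^{j'}=(-1)^j$.
\end{proof}

Now fix commuting $\sigma,\tau\in S$ and put $T=\langle\sigma,\tau\rangle$. For vectors in $\TT^n$ or $\RR^n$ let
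$$
\partial(\lambda,\lambda')=(1-\tau)\lambda-(1-\sigma)\lambda',\qquad
\delta\kappa=((1-\sigma)\kappa,(1-\tau)\kappa).
$$
For a $T$-invariant subgroup $H\subset\TT^n$ put $K(H)=H^2\cap\ker\partial$. The elements $g=\lambda\sigma$ and $h=\lambda'\tau$ commute if and only if $x=(\lambda,\lambda')$ lies in $\ker\partial$. Conjugation by $\kappa$ adds $\delta\kappa$ to $x$. We write $z_f(x)=z_f(g,h)$ and
$$
Z_{f,G}(\sigma,\tau)=\frac1{|G|}\sum_{x\in K(G)}z_f(x).
$$
Then
\begin{equation}\label{eqn:level}
E^{[\sigma]}(f,G\rtimes S)=\frac1{|C_S(\sigma)|}\sum_{\tau\in C_S(\sigma)}Z_{f,G}(\sigma,\tau).
\end{equation}
For the Euler characteristic this decomposition is used in \cite{EG-SIGMA,EG}.

Let $O$ be the set of $T$-orbits in $I_0$. An orbit $o$ consists of $m_o$ cycles of $\sigma$ of the same length $l_o$. There is a unique $k_o$, $0\le k_o<l_o$, such that $\sigma^{k_o}\tau^{m_o}$ is trivial on $o$. The vectors $(l_o,0)$ and $(k_o,m_o)$ generate the stabilizer in $\ZZ^2$ of any point of $o$.

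We identify $T$-invariant vectors with functions on $O$. Then $M$ and $M^T$ act on them by a matrix $M_0$ and its transpose. This is the exponent matrix of a sum $f_0$ of chains and loops in $n_{\sigma,\tau}$ variables. Up to rescaling, $f_0$ and its transpose $\tf_0$ are the restrictions of $f$ and $\tf$ to the fixed space of $T$; their weights are $q_o$ and $\tq_o$. Since $i$ and $\pi(i)$ have the same stabilizer, the numbers $l_o,k_o,m_o$ are constant on each block of $f_0$.

Let $x\in K(\TT^n)$. On the coordinate subspace $\CC^o$, the operators $g^{l_o}$ and $g^{k_o}h^{m_o}$ are diagonal and commute with $g$ and $h$. So they are scalars $\ee[a_o]$ and $\ee[b_o]$. This defines a homomorphism $\rho:K(\TT^n)\to(\TT^O)^2$, $x\mapsto(a,b)$. If $\lambda$ and $\lambda'$ are $T$-invariant, then
\begin{equation}\label{eqn:ab}
a_o=l_o\lambda_o,\qquad b_o=k_o\lambda_o+m_o\lambda'_o .
\end{equation}
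We shall also use the perfect pairing between $G_f^2$ and $G_{\tf}^2$ given by
$$
\omega((\lambda,\lambda'),(\mu,\mu'))=\langle\lambda,\sigma\mu'\rangle-\langle\lambda',\tau\mu\rangle .
$$
(It represents the cup product in the cohomology of $\ZZ^2$.) Expanding both sides, one checks the following identities, which also hold for real vectors:
\begin{equation}\label{eqn:adjoint}
\omega(x,\delta\kappa)=-\langle\partial x,\sigma\tau\kappa\rangle,\qquad
\omega(\delta\kappa,y)=\langle\kappa,\partial y\rangle .
\end{equation}

\begin{lemma}\label{lem:rho}
The map $\rho$ induces isomorphisms $K(G_f)/\delta G_f\cong G_{f_0}^2$ and $K(G_{\tf})/\delta G_{\tf}\cong G_{\tf_0}^2$. If $x\in K(G_f)$ and $y\in K(G_{\tf})$ have the images $(a,b)$ and $(\ta,\tb)$, then $\omega(x,y)=\langle a,\tb\rangle-\langle b,\ta\rangle$. Moreover,
\begin{equation}\label{eqn:orbits}
z_f(x)=\prod_{o:\,a_o\ne0}u^{m_o\psi(a_o)}
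\prod_{o:\,a_o=0}v^{-m_o/2}\,\frac{v^{m_o}-\ee[b_o]v^{m_oq_o}}{1-\ee[b_o]v^{m_oq_o}} .
\end{equation}
\end{lemma}

Equation (\ref{eqn:orbits}) is a version of the usual product over orbits for permutation orbifolds \cite{DMVV,Bantay}.

\begin{proof}
If $\rho(x)=0$, then the images of a coordinate vector of $\CC^o$ under $\langle g,h\rangle$ form a basis of $\CC^o$. So $(g,h)$ is conjugate to $(\sigma,\tau)$ by an element of $\TT^n$, and $\ker\rho=\delta\TT^n$. By (\ref{eqn:ab}), $\rho$ is surjective already on the invariant pairs. Hence every $x\in K(\TT^n)$ has a real representative $\overline x+\delta\kappa$ with $\overline x$ invariant, and $\rho(Mx)=M_0\rho(x)$.

Since $M$ is surjective on $\delta\TT^n$, it follows that $\rho$ maps $K(G_f)$ onto $G_{f_0}^2$. If $M\delta\kappa=0$, then $M\kappa$ is invariant, so $M\kappa=M\kappa_0$ with an invariant $\kappa_0$. Then $\delta\kappa=\delta(\kappa-\kappa_0)\in\delta G_f$. This proves the first assertion for $f$, and likewise for $\tf$.

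Take real representatives of $x$ and $y$ as above, with invariant parts $\overline x=(\lambda,\lambda')$ and $\overline y=(\mu,\mu')$. By (\ref{eqn:adjoint}) and (\ref{eqn:ab}),
$$
\omega(x,y)=\omega(\overline x,\overline y)
=\sum_o l_om_o\bigl(\mu'_o(M_0\lambda)_o-\mu_o(M_0\lambda')_o\bigr)
=\langle a,\tb\rangle-\langle b,\ta\rangle .
$$

The eigenvalues of $g$ on $\CC^o$ are the $l_o$-th roots of $\ee[a_o]$, each taken $m_o$ times. As $\sum_{l\theta=a}\psi(\theta)=\psi(a)$, they contribute $m_o\psi(a_o)$ to $\beta(g)$. Non-zero fixed vectors exist only if $a_o=0$. In that case the fixed space is a sum of $m_o$ lines which are permuted cyclically by $h$, and $h^{m_o}=\ee[b_o]$ on it. So the characteristic polynomial of $X$ on this part is $s^{m_o}-\ee[b_o]v^{m_oq_o}$, and (\ref{eqn:orbits}) follows from (\ref{eqn:z}).
\end{proof}

By (\ref{eqn:orbits}), the value $z_f(x)(1,1)$ is the product of the numbers $1-1/q_o$ over the orbits with $a_o=b_o=0$. These are the orbits for which $g$ and $h$ have a common non-zero fixed vector in $\CC^o$. In particular,
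\begin{equation}\label{eqn:swap}
Z_{f,G}(\sigma,\tau)(1,1)=Z_{f,G}(\tau,\sigma)(1,1).
\end{equation}

\begin{proposition}\label{prop:defect}
One has $Z_{f,G}(\sigma,\tau)(u,v)=(-1)^{n_{\sigma,\tau}}Z_{\tf,\tG}(\sigma,\tau)(v,u)$. Consequently,
\begin{equation}\label{eqn:defect}
D^{[\sigma]}=\frac{2}{|C_S(\sigma)|}\sum_{\tau:\,(\sigma,\tau)\ {\rm odd}}Z_{f,G}(\sigma,\tau),
\qquad
D=\frac2{|S|}\sum_{(\sigma,\tau)\ {\rm odd}}Z_{f,G}(\sigma,\tau).
\end{equation}
\end{proposition}

\begin{proof}
Put $B=\delta G_{\tf}$. The kernel of $\delta$ on $G_{\tf}$ is $G_{\tf_0}$, so $|B|\,|G_{f_0}|=|G_f|$. The right-hand side of (\ref{eqn:orbits}) is the product over the blocks of $f_0$ of their functions $z(a,b)(u^m,v^m)$. Applying Lemma~\ref{lem:abelian} to each block and using Lemma~\ref{lem:rho}, we get
$$
z_f(x)(u,v)=\frac{(-1)^{n_{\sigma,\tau}}}{|G_f|}\sum_{y\in K(G_{\tf})}\ee[-\omega(x,y)]\,z_{\tf}(y)(v,u).
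$$
By (\ref{eqn:adjoint}), the annihilator of $K(G_f)$ in $G_{\tf}^2$ is $B$. So the annihilator of $K(G)=K(G_f)\cap G^2$ is $B+\tG^2$, and it meets $K(G_{\tf})$ in $B+K(\tG)$. Let $\iota$ be the index of $B\cap\tG^2$ in $B$. Then $|K(G)|=|G_f|^2/(\iota|\tG|^2)$.

We sum over $x\in K(G)$. Since $z_{\tf}$ is constant on the cosets of $B$, this gives
$$
Z_{f,G}(\sigma,\tau)(u,v)=(-1)^{n_{\sigma,\tau}}\,\frac{|K(G)|\,\iota\,|\tG|}{|G|\,|G_f|}\;Z_{\tf,\tG}(\sigma,\tau)(v,u).
$$
The fraction equals $1$, because $|G|\,|\tG|=|G_f|$. Now (\ref{eqn:defect}) follows from (\ref{eqn:level}).
\end{proof}

\begin{corollary}\label{cor:allG}
If $\sigma$ belongs to no odd pair, then all three symmetries hold on the level $[\sigma]$ for every $G$. Otherwise all three fail on this level for $G=G_f$.
\end{corollary}

\begin{proof}
The first assertion is immediate from (\ref{eqn:defect}). For $G=G_f$ the group $\tG$ is trivial, and so $Z_{f,G}(\sigma,\tau)(1,1)=\prod_o(1/\tq_o-1)>0$.
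\end{proof}

Since PC excludes odd pairs, this contains Conjectures 1--3 of \cite{EG}. (The Euler characteristic is taken to be reduced, as in the proofs there.)

\section{Terms of lowest order}\label{sec:lowest}

From now on we assume that $J\in G$. This element is central in $G\rtimes S$ and acts on forms of degree $d$ by $\ee[d]$. If $n_g=1$, then all degrees in $\Omega_{f^g}$ lie strictly between $0$ and $1$. So the sum of the $z_f(g,h)$, with $h$ running over a coset of $\langle J\rangle$, is zero. Thus \emph{the elements with $n_g=1$ contribute nothing to $Z_{f,G}$}. If $n_g=0$, then $z_f(g,h)=u^{\beta(g)}$ for every $h$. Negative coefficients can therefore come only from elements with $n_g\ge2$. We shall show that these have too high an order in $u$ to cancel the contribution of $J\sigma$.

\begin{proof}[Proof of Theorem~\ref{theo:lowest}]
Put $\alpha=Q-\frac n2+\frac r2$.

\emph{Step 1: one has $n_{J\sigma}=0$ and $\beta(J\sigma)=\alpha$.}
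We use the notation of Section~\ref{sec:pairs} for the pair $(\sigma,1)$, whose orbits are the cycles of $\sigma$. Fix a cycle $o$ and let $p=(M_0)_{oo}$. From $M_0q={\bf 1}$ we get $pq_o\le1$. The equation of $M_0^T\tq={\bf 1}$ with index $o$ reads $p\tq_o=1$, or $p\tq_o+\tq_{o'}=1$ with $o'\ne o$.

Suppose that $l_o\ge p$. Take $p$ indices from $o$ and, in the second case, one index from $o'$. They form a set $Y$ with $|Y|\le l_o+1\le r+2$ and $\sum_{i\in Y}\tq_i=1$, contrary to (\ref{eqn:small}). Hence $l_o<p$ and $0<l_oq_o<1$. For $J\sigma$ we have $a_o=l_oq_o$. So $n_{J\sigma}=0$ and
$$
\beta(J\sigma)=\sum_o\Bigl(l_oq_o-\frac12\Bigr)=Q-\frac{n_\sigma}2=\alpha.
$$

\emph{Step 2: if $g=\lambda\sigma'\in G\rtimes S$, $n-n_{\sigma'}\ge r$ and $n_g\ge2$, then $\beta(g)>\alpha$.}
Now we use the pair $(\sigma',1)$. Let $a\in G_{f_0}$ be the first component of $\rho(\lambda,0)$, represented by a vector $\theta$ with $0\le\theta_o<1$. Let $N$ be the set of cycles with $\theta_o\neq0$, so that $|N|=n_{\sigma'}-n_g$. The vector $M_0\theta$ has non-negative integer coordinates. Those with index in $N$ are positive, since the diagonal of $M_0$ is positive. Therefore
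$$
\sum_o\theta_o=\tq^{\,T}M_0\theta\ge\sum_{o\in N}\tq_o .
$$
Remove from $I_0$ one index of each cycle in $N$, and call the remaining set $Y$. Then $|Y|=n-n_{\sigma'}+n_g\ge r+2$ and
$$
\beta(g)=\sum_{o\in N}\Bigl(\theta_o-\frac12\Bigr)
\ge\sum_{o\in N}\Bigl(\tq_o-\frac12\Bigr)
=Q-\frac n2+\sum_{i\in Y}\Bigl(\frac12-\tq_i\Bigr).
$$
By (\ref{eqn:small}), the $r+2$ largest weights in $Y$ contribute more than $\frac{r+2}2-1=\frac r2$ to the last sum. The other weights in $Y$ do not exceed the second largest one, which is less than $\frac12$ by (\ref{eqn:small}). So their contributions are positive, and $\beta(g)>\alpha$.

\emph{Step 3.} By Step 2, if $n-n_{\sigma'}\ge r$, then all terms of $Z_{f,G}(\sigma',\tau')$ of order at most $\alpha$ in $u$ come from elements with $n_g=0$. They are powers of $u$ with positive coefficients. If $(\sigma,\tau)$ is odd, then $J\sigma$ commutes with $\tau$, so by Step 1 the term $u^\alpha$ occurs in $Z_{f,G}(\sigma,\tau)$. By (\ref{eqn:defect}), this proves the assertion about $D^{[\sigma]}$.

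For $D$, replace $\sigma$ by a member of an odd pair with the least possible $r$. Condition (\ref{eqn:small}) remains true, and the same argument now applies to all summands of $D$.
\end{proof}

Taking $\sigma=1$, we obtain the exact condition for the conclusion of \cite[Theorem~4]{EG}.

\begin{corollary}
Let $J\in G$ and let all weights of $\tf$ be less than $\frac12$. Then $D^{[1]}=0$ if and only if $S\subset A_n$.
\end{corollary}

\section{The Calabi--Yau case}\label{sec:CY}

If $Q<1$, then (\ref{eqn:small}) always holds. If $Q=1$, it holds as soon as $r+2<n$, that is, $n_\sigma\ge3$. It remains to consider permutations with at most two cycles.

\begin{lemma}\label{lem:two}
Let $J\in G$ and $Q=1$. Suppose that $\sigma$ belongs to an odd pair and $n_\sigma\le2$. Then $D^{[\sigma]}$ has non-negative coefficients. It vanishes if and only if $n$ is even and {\rm(\ref{eqn:det})} holds.
\end{lemma}

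\begin{proof}
First let $n_\sigma=1$, or let $n_\sigma=2$ with $n$ odd. Then every $\tau\in C_S(\sigma)$ preserves each cycle of $\sigma$. So all the pairs $(\sigma,\tau)$ are odd, and $D^{[\sigma]}=2E^{[\sigma]}(f,G\rtimes S)$. Only elements with $n_g=0$ or $2$ contribute, so the coefficients are non-negative by (\ref{eqn:E}).

If $n_\sigma=2$, then $0<l_oq_o<1$ for both cycles. Hence $n_{J\sigma}=0$ and $D^{[\sigma]}\ne0$. If $n_\sigma=1$, then $n$ is even. In this case $n_{\lambda\sigma}$ equals $1$ for $\det\lambda=1$ and $0$ otherwise. So $D^{[\sigma]}=0$ if and only if $G\subset\SL(n,\CC)$. This is equivalent to (\ref{eqn:det}), as one sees by taking $\lambda'\tau$ to be the identity.

Now let $n_\sigma=2$ and $n=2l$, and let $(\sigma,\tau)$ be odd. Then $\tau$ exchanges the two cycles. There is one orbit, with $l_o=l$, $m_o=2$ and some $k_o=k$. All weights equal $1/n$, and $f_0=x^n$. By (\ref{eqn:orbits}),
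$$
z_f(x)=u^{2\psi(a)}\quad(a\ne0),\qquad
z_f(x)=-\sum_{j=1}^{n-1}\ee[jb]\,v^{j/l-1}\quad(a=0).
$$
Let $L=\rho(K(G))$, let $L_1$ be its projection to the first coordinate, and let $L_0=\{b:(0,b)\in L\}$. Since $(J,0)$ and $(0,J)$ lie in $K(G)$, we have $\frac12\in L_1$ and $\frac1l\in L_0$. On averaging over $L_0$, only the term with $j=l$ can survive. Hence $Z_{f,G}(\sigma,\tau)$ is a positive multiple of
$$
\sum_{a\in L_1\setminus\{0\}}u^{2\psi(a)}-\varepsilon,
$$
where $\varepsilon=1$ if $lL_0=0$ and $\varepsilon=0$ otherwise. The summand with $a=\frac12$ equals $1$. So this expression has non-negative coefficients, and it vanishes if and only if
\begin{equation}\label{eqn:L}
2L_1=0\quad\text{and}\quad lL_0=0 .
\end{equation}

The determinants of $\lambda$ and $\lambda'$ do not change when $\delta\kappa$ is added to $x$. So they can be computed from (\ref{eqn:ab}):
$$
\det\lambda=\ee[2a],\qquad\det\lambda'=\ee[lb-ka].
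$$
If both are trivial on $K(G)$, then (\ref{eqn:L}) follows. Conversely, assume (\ref{eqn:L}). Subtracting $(J,0)$ from $x$ if necessary, we may assume $a=0$; this does not change the determinants, since $\det J=1$. Then $lb=0$, and both determinants are $1$. The lemma now follows from (\ref{eqn:defect}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Part b) follows from Corollary~\ref{cor:allG}, Theorem~\ref{theo:lowest} and Lemma~\ref{lem:two}. If $S$ has no odd pair, all the defects vanish.

Suppose that $S$ has an odd pair and $D=0$. By Theorem~\ref{theo:lowest}, $Q=1$ and every member of an odd pair has at most two cycles. By Lemma~\ref{lem:two}, all the $D^{[\sigma]}$ then have non-negative coefficients. So they all vanish, and $n$ is even. This proves the first assertion of a). It remains to show that this situation occurs exactly in the cases 1)--3).

Let $T$ be generated by an odd pair. The number of its orbits is odd and at most $2$, so $T$ is transitive. Being abelian, it acts regularly. Thus $|T|=n$ and $n_\sigma=[T:\langle\sigma\rangle]$ for $\sigma\in T$. Write $T=\langle\sigma\rangle\times\langle\tau\rangle$, where a factor may be trivial. The pair $(\sigma,\tau)$ is again odd, so both factors have order at most $2$. Hence $n=2$, or $n=4$ and $T=V_4$. All weights equal $1/n$.

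For $n=2$ we get $f=x_1^2+x_2^2$ and $S=S_2$. By b), all the defects vanish if and only if $G\subset\SL(2,\CC)$. This is case 1).

Let $n=4$. The map $\pi$ commutes with $V_4$, so it is nowhere defined or belongs to $V_4$. This gives the two polynomials in 2). A permutation $\tau\in S\setminus A_4$ would give an odd pair $(1,\tau)$ whose first member has four cycles. So $V_4\subset S\subset A_4$, and the odd pairs are the pairs of distinct involutions $\sigma,\tau\in V_4$. By b), all the defects vanish if and only if, for all such pairs and all $\lambda,\lambda'\in G$,
\begin{equation}\label{eqn:star}
(1-\tau)\lambda=(1-\sigma)\lambda'\ \Longrightarrow\ \det\lambda=\det\lambda'=1 .
\end{equation}
This holds if $G\subset\SL(4,\CC)$, which is case 2).

Assume that (\ref{eqn:star}) holds and $G\not\subset\SL(4,\CC)$. Taking $\lambda=0$, we see that an element of $G$ fixed by an involution of $V_4$ has determinant $1$. Applied to $(1+\sigma)\nu$, this gives $\det\nu=\pm1$ for all $\nu\in G$. Let $\nu\in G$ have determinant $-1$.

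For the sum of two loops, $\nu=\frac18(i,5i,j,5j)$ with $i+j\equiv2\bmod4$. If $i$ and $j$ are even, then $\nu$ is fixed by $(12)(34)$. If they are odd, then $j\equiv i$ or $5i\bmod8$, and $\nu$ is fixed by $(13)(24)$ or $(14)(23)$. This is a contradiction.

For the Fermat quartic, $\nu=\frac14(\nu_1,\dots,\nu_4)$ with $\sum\nu_i\equiv2\bmod4$. Suppose that exactly two of the $\nu_i$ are odd, say $\nu_1$ and $\nu_2$. Put $\sigma=(12)(34)$ and $\tau=(13)(24)$. The even numbers $\nu_1-\nu_2$ and $\nu_3-\nu_4$ are congruent modulo $4$. So $(1-\sigma)\nu$ is either $0$ or $\frac12(1,1,1,1)=(1-\tau)(2\nu)$. Both possibilities contradict (\ref{eqn:star}).

Thus the $\nu_i$ all have the same parity, and $\nu$ lies in the group $G'$ generated by $J$ and the sign changes. The elements of determinant $-1$ generate $G$, so $G\subset G'$. Adding a multiple of $J$ to $\nu$, we obtain a change of a single sign. By $V_4$-invariance, $G=G'$.

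Finally, $G'$ satisfies (\ref{eqn:star}). Indeed, subtracting multiples of $J$, we may assume $2\lambda=2\lambda'=0$. Applying $1+\sigma$ to the equation in (\ref{eqn:star}) gives $(1+\sigma)(1+\tau)\lambda=0$, that is, $\det\lambda=1$. In the same way $\det\lambda'=1$. This is case~3).
\end{proof}

\begin{corollary}
Let $n=5$, $Q\le1$ and $J\in G$. The E-functions of the BHHT-dual pairs are mirror symmetric if and only if $S\subset A_5$ and $|S|$ is not divisible by $4$.
\end{corollary}

\begin{proof}
A permutation $\tau\notin A_5$ gives the odd pair $(1,\tau)$. An abelian subgroup of $A_5$ is either cyclic, with an odd number of orbits, or a Sylow $2$-subgroup, with two orbits.
\end{proof}

This replaces the inspection of tables of quintic threefolds in \cite{EG-IMRN} by a general statement. The group $\langle(123),(12)(45)\rangle$ satisfies the condition of the corollary, although it has two orbits and so violates PC.

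\section{Colourings of graphs}\label{sec:graphs}

We first compute one function $Z$. Take $x_1^5+\dots+x_5^5$ with the group $\langle J\rangle$, and let $\sigma,\tau$ be distinct involutions in $V_4\subset S_5$. The two orbits have $(l,k,m)=(2,0,2)$ and $(1,0,1)$. For $x=(iJ,jJ)$ one has $a=\frac15(2i,i)$ and $b=\frac15(2j,j)$. By (\ref{eqn:orbits}), $z_f(x)$ equals $u^{-1/2}$ for $i=1,3$ and $u^{1/2}$ for $i=2,4$. For $i=0$ it equals
$$
v^{-3/2}(\xi^2+\xi^4+\xi^6+\xi^8)(\xi+\xi^2+\xi^3+\xi^4),\qquad \xi=\ee[j/5]v^{1/5}.
$$
On averaging over $j$, only the terms $2\xi^5+2\xi^{10}$ of the product remain. So the function $Z_{f,G}(\sigma,\tau)$ is
\begin{equation}\label{eqn:quintic}
Z_0=2\,(u^{1/2}+u^{-1/2}+v^{1/2}+v^{-1/2}).
\end{equation}
We shall multiply it by factors which count colourings. The construction uses the classical duality between flows and colourings \cite{Tutte}.

\begin{proof}[Proof of Theorem~\ref{theo:graphs}]
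Replace every edge of $\Gamma$ by two opposite arcs, and let $\mathcal A$ be the set of arcs. Let $\Phi\subset\ZZ_4^{\mathcal A}$ be the group of flows, that is, of functions for which the inflow equals the outflow at every vertex. It contains the constant function $1$. Generators of $\Phi$ can be read off from a spanning tree. The annihilator $\Phi^\perp$ consists of the functions $e\mapsto\varphi({\rm head}\,e)-\varphi({\rm tail}\,e)$, where $\varphi$ is a $\ZZ_4$-valued function on the vertices. If $P$ is the number of proper $4$-colourings of $\Gamma$, then exactly $P/4$ elements of $\Phi^\perp$ vanish nowhere.

Put
$$
f=x_1^5+\dots+x_5^5+\sum_{s=1}^2\sum_{e\in\mathcal A}\sum_{j\in\ZZ_4}y_{s,e,j}^4 .
$$
An element $(\sigma_1,\sigma_2)\in S=\ZZ_4^2$ acts on the $x_i$ through $\ZZ_4^2\to\ZZ_2^2\cong V_4$, and it sends $y_{s,e,j}$ to $y_{s,e,j+\sigma_s}$. Let $G=\ZZ_5\times\Phi\times\Phi$. The first factor acts on the $x_i$ by scalars. A flow $c$ in the $s$-th copy of $\Phi$ multiplies $y_{s,e,j}$ by $\ee[c_e/4]$. Then $G$ commutes with $S$, and $J\in G\subset\SL(n,\CC)$.

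Since $|\mathcal A|$ is even, every subgroup of $S$ has an even number of orbits on the variables $y$. So $S\subset A_n$, and $(\sigma,\tau)$ is odd if and only if its image generates $V_4$. Equivalently, $(\sigma,\tau)$ is one of the $96$ bases of $\ZZ_4^2$. For such a pair, $Z_{f,G}(\sigma,\tau)=Z_0Z_1Z_2$, where $Z_s$ is the factor belonging to the variables $y_{s,e,j}$.

Suppose that $\sigma_s$ generates $\ZZ_4$. Then each arc gives one orbit with $l=4$, $m=1$ and the same $k$. All pairs $(c,c')\in\Phi^2$ occur, and (\ref{eqn:ab}) gives $a=0$ and $b=(kc+c')/4$. By (\ref{eqn:orbits}),
\begin{align*}
Z_s&=\frac1{|\Phi|}\sum_{c,c'\in\Phi}\ \prod_{e\in\mathcal A}
\Bigl(-\sum_{w=1}^3\ee[w(kc_e+c'_e)/4]\,v^{w/4-1/2}\Bigr)\\
&=|\Phi|\sum_{w\in\Phi^\perp\cap\{1,2,3\}^{\mathcal A}}v^{\sum_e(w_e/4-1/2)}
=\frac{|\Phi|\,P}4 .
\end{align*}
The last equality holds because the values of $w$ on opposite arcs add up to $4$.

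In an odd pair, at least one of $\sigma_1,\sigma_2$ generates $\ZZ_4$. So, if $P=0$, all the summands in (\ref{eqn:defect}) vanish. This proves 2).

Further, for each $s$ at least one of $\sigma_s,\tau_s$ generates $\ZZ_4$. By (\ref{eqn:swap}), $Z_s(1,1)=|\Phi|P/4$ in either case. With (\ref{eqn:quintic}) we obtain
$$
D(1,1)=\frac2{16}\cdot96\cdot8\cdot\Bigl(\frac{|\Phi|P}{4}\Bigr)^2=6\,|\Phi|^2P^2 .
$$
This proves 3). The last assertion follows because $4$-colourability of connected graphs is NP-complete \cite{GJ}.
\end{proof}

\section{Examples}\label{sec:examples}

In the first three examples we use the fact that $Z_{f,G}(\sigma,\tau)$ is multiplicative when $f$ is a sum of $S$-invariant polynomials in separate variables and $G$ is a corresponding direct product.

\medskip
\noindent{\bf 1.} \emph{The bounds on the weights are sharp.}
Let $f=x_1^4+\dots+x_4^4+x_5^N$ with $N\ge4$, let $S=V_4$, and let $G$ be generated by $\frac14(1,1,1,1,0)$ and $\frac1N(0,0,0,0,1)$. By the proof of Lemma~\ref{lem:two}, the quartic factor of $Z_{f,G}$ vanishes for every odd pair. So all the defects vanish. Here $Q=1+1/N$ is arbitrarily close to $1$, and the largest sum in (\ref{eqn:small}) is exactly $1$.

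\medskip
\noindent{\bf 2.} \emph{For $Q>1$ the symmetry need not descend to the levels.}
Consider $x_1^2+\dots+x_4^2$ with $H=\langle J\rangle$ and the permutation group $V_4$. By (\ref{eqn:orbits}), the function $Z$ equals $-2$ on the odd pairs and $2$ on the other pairs. By Proposition~\ref{prop:defect}, for $\widetilde H$ it equals $2$ on all pairs. Now let $f=x_1^2+\dots+x_8^2$, $G=H\times\widetilde H$ and $S=V_4\times V_4$. Then $J\in G$. The odd pairs which are odd in the first factor cancel those which are odd in the second, so $D=0$. However, $D^{[(\sigma,1)]}=-4$ for $\sigma\neq1$.

\medskip
\noindent{\bf 3.} \emph{The assumption $J\in G$ cannot be omitted.}
Let $f=x_1^d+x_2^d+x_3^4$ with $d\ge3$, let $S=\langle(12)\rangle$, and let $G$ be generated by $(0,0,\frac12)$. The E-function of $(x_3^4,\ZZ_2)$ is $1-1=0$. So all the defects vanish, although $Q<1$ and $S$ contains odd pairs. We do not classify the symmetric pairs for which neither $G$ nor $\tG$ contains the exponential grading operator.

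\medskip
\noindent{\bf 4.} \emph{The zeta function does not suffice in Theorem~\ref{theo:main}.}
Let $f=x_1^4+\dots+x_4^4$, let $S=\langle(12)\rangle$, and let $G$ be generated by $J$ and the changes of an even number of signs. Then $\tG=G$ and $n$ is even. So the symmetries of the Euler characteristics and of the zeta functions hold trivially on every level. Nevertheless $D\neq0$ by Theorem~\ref{theo:main}.

\begin{thebibliography}{99}

\bibitem{Bantay} P.~B\'antay: Permutation orbifolds. arXiv:hep-th/9910079.

\bibitem{BI} A.~Basalaev, A.~Ionov: Mirror map for Fermat polynomial with non-abelian group of symmetries. arXiv:2103.16884.

\bibitem{BH2} P.~Berglund, M.~Henningson: Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus. Nuclear Phys. B 433 (1995), 311--332.

\bibitem{BH1} P.~Berglund, T.~H\"ubsch: A generalized construction of mirror manifolds. Nuclear Phys. B 393 (1993), 377--391.

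\bibitem{CJMPW} A.~Clawson, D.~Johnson, D.~Morais, N.~Priddis, C.~B.~White: Mirror map for Landau--Ginzburg models with nonabelian groups. arXiv:2302.02782.

\bibitem{DMVV} R.~Dijkgraaf, G.~Moore, E.~Verlinde, H.~Verlinde: Elliptic genera of symmetric products and second quantized strings. Comm. Math. Phys. 185 (1997), 197--209.

\bibitem{EG-IMRN} W.~Ebeling, S.~M.~Gusein-Zade: A version of the Berglund--H\"ubsch--Henningson duality with non-abelian groups. arXiv:1807.04097.

\bibitem{EG-SIGMA} W.~Ebeling, S.~M.~Gusein-Zade: Dual invertible polynomials with permutation symmetries and the orbifold Euler characteristic. SIGMA 16 (2020), 051.

\bibitem{EG} W.~Ebeling, S.~M.~Gusein-Zade: Mirror symmetry on levels of non-abelian Landau--Ginzburg orbifolds. arXiv:2204.02069.

\bibitem{EGT} W.~Ebeling, S.~M.~Gusein-Zade, A.~Takahashi: Orbifold E-functions of dual invertible polynomials. J. Geom. Phys. 106 (2016), 184--191.

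\bibitem{GJ} M.~R.~Garey, D.~S.~Johnson: Computers and Intractability. Freeman, San Francisco, 1979.

\bibitem{Krawitz} M.~Krawitz: FJRW rings and Landau--Ginzburg mirror symmetry. arXiv:0906.0796.

\bibitem{Kreuzer} M.~Kreuzer: The mirror map for invertible LG models. Phys. Lett. B 328 (1994), 312--318.

\bibitem{KS} M.~Kreuzer, H.~Skarke: On the classification of quasihomogeneous functions. Comm. Math. Phys. 150 (1992), 137--147.

\bibitem{PWW} N.~Priddis, J.~Ward, M.~M.~Williams: Mirror symmetry for nonabelian Landau--Ginzburg models. SIGMA 16 (2020), 059.

\bibitem{Steenbrink} J.~H.~M.~Steenbrink: Intersection form for quasi-homogeneous singularities. Compositio Math. 34 (1977), 211--223.

\bibitem{Tutte} W.~T.~Tutte: A contribution to the theory of chromatic polynomials. Canad. J. Math. 6 (1954), 80--91.

\end{thebibliography}

\end{document}
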